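\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{A Square-Root Law for Informed Agents and the Limits of Diffusion Adaptation over Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how accurate a diffusion network of $N$ agents can be if it must respond to a change within $T$ iterations. The optimization is over all choices of informed agents, step-sizes, and stochastic combination matrices, which may be asymmetric and time-varying. For every connected graph and every noise profile, we determine the minimum mean-square deviation up to a factor that is polylogarithmic in $T$ and independent of the network. The result holds once $T$ exceeds a constant multiple of the diameter, plus a term that depends on the length of the parameter vector. The answer is a covering quantity: the largest amount of information adjacent to $N/m$ agents that lie on $m$ walks of length $T$, maximized over $m$. A square-root law follows. On bounded-degree networks with equal noise levels and $T\le N$, the optimal error scales as $N^{-1/2}T^{-3/2}$, whereas a fusion center achieves $N^{-1}T^{-1}$ and a fully informed network with a common step-size cannot improve on $T^{-2}$. The proportion of agents that take in data at an appreciable rate must be close to $\sqrt{T/N}$. Time-invariant weights attain this law up to a factor that depends only on the diameter. For scale-free networks, the optimal error scales as $N^{-3/4}T^{-5/4}$.
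\end{abstract}

\section{Introduction}
The agents of an adaptive network refine estimates of a common parameter from streaming data and average these estimates with those of their neighbors \cite{Lopes08,Cattivelli10}. The same recursion is known in machine learning as decentralized stochastic gradient descent. Tu and Sayed \cite{Tu13} distinguished informed agents, which use data, from uninformed agents, which only average. Through an approximate spectral analysis, they found that informing more agents can increase the steady-state error, even at a fixed convergence rate. Their finding leads to a basic design question. Given the graph, the noise levels, and the required speed of adaptation, what is the smallest error that diffusion can achieve, and which agents should be informed?

Earlier works answer this question when the network is fixed and the step-size tends to zero. In that limit the topology matters only through a Perron vector, and suitable weights match centralized performance \cite{Zhao12,Chen15,Sayed13}. This is the source of the $N$-fold gain that is usually attributed to cooperation \cite{Vlaski23}. Away from this limit, the weights are usually optimized numerically or through an upper bound on the error \cite[Sec.~8.2]{Sayed14}. Refined analyses for a \emph{given} combination policy include the effective number of neighbors of \cite{Vogels22} and the full-spectrum bounds of \cite{Takezawa26}. The effect of sampling nodes at random is studied in \cite{Tiglea24}. The closest work in spirit is \cite{Takezawa25}, which improves convergence guarantees by activating a tuned number of nodes. It assumes that any two nodes can communicate, and it measures the average of the active iterates only. A limit for decentralized hypothesis testing appears in \cite{Carpentiero26}. We know of no earlier characterization of the best error over all diffusion strategies on a given graph.

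We shall show that, for a parameter vector of length $M$ and adaptation time $T$, the optimal mean-square deviation (MSD) is
\[
\frac{M}{T\,J(T)}
\]
up to a factor $O(\log^3T)$ in either direction. Here $J(T)$ is the covering quantity defined in (\ref{eq:J}), and a set that attains it tells us which agents to inform. This set never has more than $\sqrt{NT}$ members. Thus, at a fixed speed of adaptation, diffusion can exploit at most about $\sqrt{NT}$ neighborhoods. On large bounded-degree networks the gain from cooperation grows like $\sqrt N$ rather than $N$, and it is obtained by leaving almost all agents uninformed. The effect observed in \cite{Tu13} therefore persists under optimal weights, and its size is polynomial in $N$.

The reason is that an agent that takes in fresh data is noisy until this noise has been averaged with that of others. Each such agent improves the pooled estimate but adds its own error to the network average. Making this balance precise for arbitrary strategies is difficult, because asymmetric and time-varying weights offer no eigen-structure to work with. We instead represent a strategy by an absorbing random walk, and we extract a good covering from sampled trajectories of this walk. In the other direction, we turn any covering into a strategy by averaging at all scales, using only the single vector that each agent stores.

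Section II describes the model and defines $J(T)$. Section III proves the lower bounds. Section IV constructs strategies that attain them and states the resulting characterization (Theorem \ref{thm:main}). Section V evaluates it for nearly regular, Erdos-Renyi, and scale-free networks. We write $x\lesssim y$ if $x\le cy$ for a universal constant $c$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\section{Diffusion Adaptation Strategy}
Consider a connected undirected graph with $N\ge2$ agents and diameter $D$. The neighborhood $\cN_k$ of agent $k$ includes $k$ and has size $n_k$. For a set $\cC$ of agents, let $\cN(\cC)=\bigcup_{k\in\cC}\cN_k$. The data available to agent $k$ at time $i\geq1$ satisfy
\begin{equation}
d_k(i)=u_{k,i}w^\circ+v_k(i),
\end{equation}
where $w^\circ\in\mathbb{R}^M$ is unknown and $u_{k,i}$ is a row vector.

\begin{assumption}
The regressors $u_{k,i}$ are standard Gaussian vectors. The noise $v_k(i)$ has mean zero and variance $\sigma_k^2\in(0,\infty)$. All these variables are independent.
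\end{assumption}

Starting from $w_{k,0}=0$, the agents run the adapt-then-combine recursion of \cite{Cattivelli10}:
\begin{equation}\label{eq:atc}
\begin{aligned}
\psi_{k,i}&=w_{k,i-1}+\mu_{k,i}u_{k,i}^\top[d_k(i)-u_{k,i}w_{k,i-1}],\\
w_{k,i}&=\sum_{l\in\cN_k}a_{lk,i}\psi_{l,i}.
\end{aligned}
\end{equation}
A \emph{strategy} is any deterministic sequence of step-sizes $\mu_{k,i}\in[0,1]$ and nonnegative matrices $A_i=[a_{lk,i}]$ such that $A_i^\top\one=\one$ and $a_{lk,i}=0$ for $l\notin\cN_k$. A link may receive weight zero. Agent $k$ is uninformed at time $i$ if $\mu_{k,i}=0$.

\subsection{Mean-Square Performance}
A tilde denotes an error, as in $\tilde w_{k,i}=w^\circ-w_{k,i}$. We set $e_{k,i}=\E\|\tilde w_{k,i}\|^2$ and
\begin{equation}
\MSD\triangleq\limsup_{n\to\infty}\frac1{nN}\sum_{i=1}^n\sum_{k=1}^Ne_{k,i}.
\end{equation}
Introduce the nonnegative matrices
\[
G_i=A_i^\top\diag\{\mu_{k,i}\},\qquad B_i=A_i^\top-G_i,\qquad B_{i:j}=B_iB_{i-1}\cdots B_{j+1},
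\]
with $B_{i:i}=I$. The following relation involves no small step-size approximation.

\begin{lem}[Variance relation]\label{lem:var}
For every strategy,
\begin{equation}\label{eq:var}
e_{k,i}=[B_{i:0}\one]_k^2\,\|w^\circ\|^2+\sum_{j=1}^i\sum_{l=1}^N[B_{i:j}G_j]_{kl}^2\left(M\sigma_l^2+(M+1)e_{l,j-1}\right).
\end{equation}
\end{lem}
\begin{proof}
We have $\tilde\psi_{l,j}=(1-\mu_{l,j})\tilde w_{l,j-1}+\mu_{l,j}\xi_{l,j}$, where
\[
\xi_{l,j}=(I-u_{l,j}^\top u_{l,j})\tilde w_{l,j-1}-u_{l,j}^\top v_l(j).
\]
Given the data before time $j$, the vectors $\xi_{1,j},\dots,\xi_{N,j}$ are independent and have mean zero. Hence all the $\xi_{l,j}$ are uncorrelated. Since $\E(I-u^\top u)^2=(M+1)I$,
\begin{equation}\label{eq:xi}
\E\|\xi_{l,j}\|^2=M\sigma_l^2+(M+1)e_{l,j-1}.
\end{equation}
Iterating (\ref{eq:atc}) gives $\tilde w_{k,i}=[B_{i:0}\one]_kw^\circ+\sum_{j,l}[B_{i:j}G_j]_{kl}\,\xi_{l,j}$, and (\ref{eq:var}) follows.
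\end{proof}

\subsection{Convergence Rate}
If $w^\circ$ jumps just after time $i$, then $[B_{i+T:i}\one]_k$ is the fraction of the jump that remains in the mean error of agent $k$ after $T$ iterations. For an integer $T\ge2$, we say that a strategy \emph{adapts in time $T$} if
\begin{equation}\label{eq:adapt}
\frac1N\sum_{k=1}^N[B_{i+T:i}\one]_k\le\frac12\qquad\text{for all }i\ge0.
\end{equation}
We denote by $\MSD^\star(T)$ the infimum of the MSD over all such strategies.

The lower bounds use only (\ref{eq:adapt}). The strategies that we construct satisfy the stronger condition $[B_{i+T:i}\one]_k\le1/2$ for every $k$. For a time-invariant strategy, this stronger condition implies that the convergence rate $\rho(B)^2$ used in \cite{Tu13} is at most $4^{-1/T}$. We work with $T$ because the spectral radius alone does not account for delays along chains of relays.

\subsection{Accessible Information}
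Let $\gamma_l=1/\sigma_l^2$, and let
\[
\Gamma(\cC)=\sum_{l\in\cN(\cC)}\gamma_l
\]
be the information adjacent to $\cC$. A \emph{route} is a sequence of $T$ agents, each a neighbor of the preceding one, with repetitions allowed. A set $\cC$ is \emph{admissible} if, for some $m$, it can be covered by $m$ routes and $m|\cC|\le N$. The \emph{accessible information} is
\begin{equation}\label{eq:J}\boxed{
J(T)\triangleq\max\{\Gamma(\cC):\ \cC\text{ is admissible}\}}
\end{equation}
We abbreviate it to $J$. If a set $\cC$ of any size is covered by $m$ routes, then
\begin{equation}\label{eq:split}
\Gamma(\cC)\le\left(1+\frac{2m|\cC|}{N}\right)J.
\end{equation}
To see this, split $\cC$ into sets of size at most $\max\{1,\lfloor N/m\rfloor\}$, each of which is admissible.

\section{Limits on Mean-Square Performance}

\subsection{An Absorbing Walk}
Fix a strategy that adapts in time $T$ and an instant $i\ge T$. We trace the estimates backward in time. Let $X_0$ be a uniformly chosen agent. For $0\le t<T$, given $X_t=k$, the walk moves to $X_{t+1}=l$ with probability $[B_{i-t}]_{kl}$ and is absorbed at $l$ with probability $[G_{i-t}]_{kl}$. Let $\kappa_t(k)$ be the $k$th row of $G_{i-t}$. It is supported on $\cN_k$. After absorption, $X_t$ is a cemetery state at which $\kappa_t=0$. Set
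\[
\pi_t(k)=\Pr(X_t=k),\quad \nu_t=\sum_k\pi_t(k)\kappa_t(k),\quad V_t(k)=\frac{e_{k,i-t}}M,\quad \bar V_t=\frac1N\sum_kV_t(k).
\]
For $x,y\in\mathbb{R}^N$, write $\langle x,y\rangle=\sum_l\sigma_l^2x_ly_l$, $\|x\|_\sigma^2=\langle x,x\rangle$, and $|x|=\sum_l|x_l|$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
|x|^2\le\Gamma(\cC)\,\|x\|_\sigma^2\qquad\text{if $x$ is supported on $\cN(\cC)$}.
\end{equation}
The walk has the following three properties:
\begin{gather}
\sum_{t,k}\pi_t(k)|\kappa_t(k)|\ge\frac12,\label{eq:mass}\\
\sum_{s=t}^{T-1}\big\|\E[\kappa_s(X_s)\mid X_t=k]\big\|_\sigma^2\le V_t(k),\label{eq:local}\\
\sum_{t,k}\pi_t(k)^2\|\kappa_t(k)\|_\sigma^2\le\sum_t\|\nu_t\|_\sigma^2\le\bar V_0.\label{eq:global}
\end{gather}
The left side of (\ref{eq:mass}) is the probability of absorption, so (\ref{eq:mass}) restates (\ref{eq:adapt}). The conditional expectation in (\ref{eq:local}) is the $k$th row of $B_{i-t:i-s}G_{i-s}$, so (\ref{eq:local}) follows from Lemma \ref{lem:var}. The first inequality in (\ref{eq:global}) holds because the vectors are nonnegative. The second follows from (\ref{eq:local}) at $t=0$ and convexity.

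\subsection{The Proportion of Informed Agents}
An agent with a negligible step-size is informed in name only. We therefore say that agent $k$ is \emph{active} at time $i$ if the weight it gives to fresh data, $\sum_la_{lk,i}\mu_{l,i}$, is at least $1/(4T)$. Let $f$ be the upper limit, as $n\to\infty$, of the proportion of active pairs $(k,i)$ with $i\le n$.

\begin{thm}[Square-root law]\label{thm:sqrt}
Suppose that $\sigma_k\ge\sigma$ for all $k$ and that every column of every $A_i$ has at most $\eta$ nonzero entries. If the strategy adapts in time $T$, then
\begin{equation}\label{eq:sqrt}\boxed{
\MSD\ \ge\ \frac{M\sigma^2}{16\eta}\max\left\{\frac f{T^2},\ \frac1{fNT}\right\}\ \ge\ \frac{M\sigma^2}{16\eta\sqrt{NT^3}}}
\end{equation}
\end{thm}
\begin{proof}
We may assume that the MSD is finite. The hypotheses give $|\kappa_t(k)|^2\le\eta\|\kappa_t(k)\|_\sigma^2/\sigma^2$. By (\ref{eq:local}), an active agent has mean-square error at least $M\sigma^2/(16\eta T^2)$. This gives the first term of the maximum.

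Inactive pairs contribute at most $1/4$ to (\ref{eq:mass}). Let $Z_i$ be the number of active pairs in the window of length $T$ that ends at $i$. By Cauchy-Schwarz and (\ref{eq:global}),
\[
\frac14\le\frac{\sqrt\eta}\sigma\sum_{(t,k)\text{ active}}\pi_t(k)\|\kappa_t(k)\|_\sigma\le\frac{\sqrt{\eta Z_i\bar V_0}}\sigma.
\]
Averaging over $i$ and using Cauchy-Schwarz again gives $1/16\le\eta\,fNT\cdot\MSD/(M\sigma^2)$. This is the second term. The last bound in (\ref{eq:sqrt}) is the geometric mean of the two.
\end{proof}

Any strategy that comes within a factor $\lambda$ of the last bound must therefore satisfy
\begin{equation}\label{eq:f}
\lambda^{-1}\sqrt{T/N}\le f\le\lambda\sqrt{T/N}.
\end{equation}
The theorem also applies when the agents choose new partners at every iteration, since the underlying graph may be complete.

For comparison, suppose that all agents use one constant step-size $\mu$. Then (\ref{eq:adapt}) reads $(1-\mu)^T\le1/2$, so that $\mu\ge1/(2T)$ and $e_{k,i}\ge M\sigma^2\mu^2/n_k$. If $\bar n$ is the average of the $n_k$, then
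\begin{equation}\label{eq:all}
\MSD\ge\frac{M\sigma^2}{4\bar nT^2},
\end{equation}
however large the network is and whatever weights it uses.

\subsection{Arbitrary Graphs and Noise Profiles}
In general, degrees alone do not determine the optimal error, because the locations of the good data also matter. The next lemma is the key step. It shows that if absorption takes place from accurate agents, then even a \emph{single} trajectory of the walk must pass by a large amount of information. The \emph{mass} of a set $\cU$ of pairs $(t,k)$ is $\sum_{(t,k)\in\cU}\pi_t(k)|\kappa_t(k)|$.

\begin{lem}[Self-overlap of a trajectory]\label{lem:overlap}
Let $\cU$ have mass $p>0$, and suppose that $V_t(k)\le v$ on $\cU$. There is a rule for retaining some of the visits of the walk to $\cU$ such that $y=\sum_{t\ \mathrm{retained}}\kappa_t(X_t)$ satisfies
\begin{equation}
\E|y|\ge p/2,\qquad \E\|y\|_\sigma^2\le16\Lambda Tv,\qquad\text{where }\Lambda=1+\log(2T^2/p).
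\end{equation}
\end{lem}
\begin{proof}
Let $x_t=\kappa_t(X_t)$ if $(t,X_t)\in\cU$, and $x_t=0$ otherwise. Put $h_t=|x_t|\le1$, $H(s,t)=\sum_{\tau=s}^th_\tau$, and $g=2T/p$. Retain $t$ if
\begin{equation}\label{eq:retain}
H(s,t)\ge(t-s+1)/g\qquad\text{for all }0\le s\le t.
\end{equation}
This decision depends only on $X_0,\dots,X_t$.

We bound the discarded mass by the usual rising-sun covering argument. Take the last time $t$ that is not retained, choose an interval $[s,t]$ that violates (\ref{eq:retain}), and continue to the left of $s$. The resulting intervals are disjoint and cover all discarded times. The sum of $h_t$ over these times is thus at most $T/g=p/2$. Since $\E\sum_th_t=p$, we obtain $\E|y|\ge p/2$.

For each retained $s$, and for $\tau\ge s$ and $n\geq1$, define
\[
\phi_s(\tau,n)=\frac1{\max\{H(s,\tau),\,n/g\}},
\]
and let $\phi_s(\tau,n)=0$ for $\tau<s$. Put $P_{\tau,n}=\sum_{s\ \mathrm{retained}}\phi_s(\tau,n)x_s$. If $s\le t$ are both retained, then (\ref{eq:retain}) gives
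\[
1=\sum_{\tau=s}^t\frac{h_\tau}{H(s,t)}\le\sum_{\tau=s}^th_\tau\,\phi_s(\tau,t-\tau+1).
\]
All inner products are nonnegative, and hence
\[
\|y\|_\sigma^2\le2\sum_{\substack{s\le t\\ \mathrm{retained}}}\langle x_s,x_t\rangle\le2\sum_\tau h_\tau\sum_{n=1}^{T-\tau}\big\langle P_{\tau,n},\,\kappa_{\tau+n-1}(X_{\tau+n-1})\big\rangle.
\]
Both $h_\tau$ and $P_{\tau,n}$ are determined by $X_0,\dots,X_\tau$, and $h_\tau=0$ unless $(\tau,X_\tau)\in\cU$. The Markov property, (\ref{eq:local}), and two applications of Cauchy-Schwarz yield
\begin{equation}\label{eq:boot}
\E\|y\|_\sigma^2\le2\sqrt v\ \E\sum_\tau h_\tau\Big(\sum_n\|P_{\tau,n}\|_\sigma^2\Big)^{1/2}\le2\sqrt{vp}\,\Big(\E\sum_{\tau,n}h_\tau\|P_{\tau,n}\|_\sigma^2\Big)^{1/2}.
\end{equation}

Comparison with an integral shows that $\sum_{n\ge1}\max\{\alpha,n/g\}^{-2}\le2g/\alpha$ for $\alpha>0$. A retained time $s$ has $h_s\ge1/g$. Therefore,
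\[
\sum_{\tau,n}h_\tau\phi_s(\tau,n)^2\le2g\sum_{\tau\ge s}\frac{h_\tau}{H(s,\tau)}\le2g\Big(1+\log\frac{H(s,T-1)}{h_s}\Big)\le2g\Lambda.
\]
By Cauchy-Schwarz, the same bound holds for $\sum_{\tau,n}h_\tau\phi_s(\tau,n)\phi_{s'}(\tau,n)$ whenever $s$ and $s'$ are retained. Expanding the squares now gives
\[
\sum_{\tau,n}h_\tau\|P_{\tau,n}\|_\sigma^2\le2g\Lambda\|y\|_\sigma^2.
\]
Substituting into (\ref{eq:boot}), we conclude that $\E\|y\|_\sigma^2\le8vpg\Lambda=16\Lambda Tv$.
\end{proof}

\begin{thm}[General lower bound]\label{thm:lower}
For every graph, every noise profile, and every $T\ge2$,
\begin{equation}
\MSD^\star(T)\gtrsim\frac M{T\,J(T)\log^3T}.
\end{equation}
\end{thm}
\begin{proof}
Consider a strategy that adapts in time $T$ and has finite MSD, and let $\varepsilon>\MSD/M$. By averaging over $i$, we can choose a window in which $\bar V_0+T^{-1}\sum_t\bar V_t\le2\varepsilon$. Thus,
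\begin{equation}\label{eq:window}
\bar V_0\le2\varepsilon,\qquad\sum_{t,k}V_t(k)\le2NT\varepsilon.
\end{equation}
Let $m_j=2^j\lceil\sqrt{N/T}\rceil$, and let $j_0\ge0$ be the least index with $m_{j_0}\ge\sqrt N$. Partition the pairs $(t,k)$ into the classes
\[
\cU_0=\{V_t(k)\le m_0\varepsilon\},\quad\cU_j=\{m_{j-1}\varepsilon<V_t(k)\le m_j\varepsilon\},\quad\cU_\infty=\{V_t(k)>m_{j_0}\varepsilon\},
\]
where $1\le j\le j_0$. Since $j_0\le\lceil\frac12\log_2T\rceil$, it follows from (\ref{eq:mass}) that some class $\cU$ has mass $p\gtrsim1/\log T$.

\emph{Case 1: $\cU=\cU_\infty$.} Let $\cC_t=\{k:(t,k)\in\cU\}$. By (\ref{eq:window}), $\sum_t|\cC_t|\le2T\sqrt N$. Every set of at most $\lfloor\sqrt N\rfloor$ agents is admissible, with one route per agent. Hence $\Gamma(\cC_t)\le(1+2|\cC_t|/\sqrt N)J$, and $\sum_t\Gamma(\cC_t)\le5TJ$. From (\ref{eq:cs}) and (\ref{eq:global}),
\[
p\le\sum_t\sqrt{\Gamma(\cC_t)}\,\|\nu_t\|_\sigma\le\sqrt{10\,TJ\varepsilon}.
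\]

\emph{Case 2: $\cU=\cU_j$ with $0\le j\le j_0$.} Put $m=m_j$. Run $m$ independent copies of the walk, and apply Lemma \ref{lem:overlap} to each with $v=m\varepsilon$. Then select each retained visit to a pair $(t,k)$, independently, with probability
\[
\rho_t(k)=\min\left\{1,\frac1{mT\pi_t(k)}\right\}.
\]
Let $\cC$ be the set of agents that have a selected visit, and let
\[
Y=\frac1m\sum_{\text{selected visits}}\frac{\kappa_t(k)}{\rho_t(k)}.
\]
The set $\cC$ is covered by $m$ routes, and $Y$ is supported on $\cN(\cC)$.

We claim that $m\,\E|\cC|\le4N$. If $j=0$, this follows from $|\cC|\le\min\{N,mT\}$, since either $m=1$ or $m\le2\sqrt{N/T}$. If $j\ge1$, then (\ref{eq:window}) gives $|\cU|\le4NT/m$, and
\[
\E|\cC|\le\sum_{(t,k)\in\cU}m\pi_t(k)\rho_t(k)\le|\cU|/T.
\]
This proves the claim, and (\ref{eq:split}) gives $\E\,\Gamma(\cC)\le9J$.

Given the walks, the mean of $Y$ is the average of $m$ independent copies of $y$. Hence $\E|Y|\ge p/2$, and the variance decomposition gives
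\[
\E\|Y\|_\sigma^2\le\|\E y\|_\sigma^2+\frac{\E\|y\|_\sigma^2}m+\frac1m\sum_{(t,k)\in\cU}\pi_t(k)\Big(\frac1{\rho_t(k)}-1\Big)\|\kappa_t(k)\|_\sigma^2.
\]
Since $0\le\E y\le\sum_t\nu_t$ entrywise, the first term is at most $T\sum_t\|\nu_t\|_\sigma^2\le2T\varepsilon$. The second is at most $16\Lambda T\varepsilon$. Since $1/\rho_t(k)-1\le mT\pi_t(k)$, the third is at most $2T\varepsilon$ by (\ref{eq:global}). Using (\ref{eq:cs}) and Cauchy-Schwarz,
\[
p^2/4\le(\E|Y|)^2\le\E\,\Gamma(\cC)\cdot\E\|Y\|_\sigma^2\le180\,\Lambda TJ\varepsilon.
\]
As $\Lambda\lesssim\log T$, both cases give $\varepsilon\gtrsim1/(TJ\log^3T)$.
\end{proof}

\begin{rem}{\rm
The lower bounds extend to non-Gaussian regressors with finite fourth moments and a common covariance $R_u>0$, provided that $\mu_{k,i}\rho(R_u)\le1$. Along an eigenvector of $R_u$ with eigenvalue $\lambda$, the error obeys the scalar recursion of Lemma \ref{lem:var}, with step-sizes $\lambda\mu_{l,j}$ and uncorrelated noises of variance at least $\sigma_l^2/\lambda$. If each direction adapts in time $T$, then Theorem \ref{thm:lower} and the last bound in (\ref{eq:sqrt}) hold with $M$ replaced by $\mathrm{Tr}(R_u^{-1})$.}
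\end{rem}

\section{Strategies That Attain the Limits}
We now turn an admissible set into a strategy. A few estimates, called \emph{tokens}, accumulate fresh data, while all other agents hold an older but accurate estimate $z$. Nearby tokens are averaged often and distant tokens rarely, as in hierarchical stochastic gradient methods \cite{Wang22}. The difficulty is that each agent stores only one vector. Relaying a noisy token must not leave a trail of noisy agents.

\subsection{Averaging in Place}
Averaging by one sweep up a tree and one sweep down is standard. The next lemma also restores the relays and controls the noise along the way.

\begin{lem}[Averaging in place]\label{lem:avg}
Consider a rooted tree of depth at most $r$ in the graph. Some of its nodes, including all its leaves, are \emph{homes} and hold tokens with positive weights. The other nodes hold $z$. Let $q$ be a nonnegative convex function of the value held by a node, with $q(z)=0$. There are $2r$ combination steps on the tree with the following properties.
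\begin{enumerate}
\item During the first $r$ steps, the sum of $q$ over the nodes does not increase. After them, the root holds the weighted average of the tokens.
\item After all $2r$ steps, every home holds this average and every other node holds $z$. The sum of $q$ never exceeds its initial value plus its final value.
\end{enumerate}
\end{lem}
\begin{proof}
Nodes that are not mentioned in a step keep their values. For $d=r,\dots,1$, consider each node $k$ at depth $d-1$ that has children. It averages the values of its children and its own token, if it has one. Each child is weighted by the total weight of the homes in its subtree. At the same time, if $k$ is not a home, its children copy $z$ from it. If $k$ is a home, each child takes either its own value or the old value of $k$, whichever has the smaller $q$.

By induction, the new value of $k$ is the weighted average of the tokens in its subtree. Let $q_0$ and $q_1,\dots,q_s$ be the old values of $q$ at $k$ and at its children. In both cases, convexity bounds their new sum by
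\[
\max_{0\le j\le s}q_j+\sum_{j=1}^s\min\{q_j,q_0\}\le\sum_{j=0}^sq_j.
\]
This proves the first property. At this point, every child of a node that is not a home holds $z$.

Next, for $d=1,\dots,r$, the nodes at depth $d$ copy their parents. At the same time, each of these parents that is not a home copies $z$ from a child. This produces the required final state. After step $d$, the copies of the average made so far are held by the homes at depth less than $d$ and by the nodes at depth $d$. The latter have disjoint subtrees, each containing a home. There are thus at most as many copies as homes. Every other node holds either $z$ or the value it had after the upward sweep. This proves the second property.
\end{proof}

\subsection{The Optimal Trade-Off}

\begin{thm}[General upper bound]\label{thm:upper}
There is a universal constant $c_0$ with the following property. If
\begin{equation}\label{eq:range}
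T\ge c_0\big(D+M\log(2M)\big),
\end{equation}
then some periodic strategy adapts in time $T$ at every agent and has
\begin{equation}
\MSD\lesssim\frac{M\log^3T}{T\,J(T)}.
\end{equation}
Its informed agents lie in $\cN(\cC)$, where $\cC$ attains the maximum in (\ref{eq:J}).
\end{thm}
\begin{proof}
\emph{Step 1: Stars.} Let $\cC$ be covered by $m$ routes, with $m|\cC|\le N$. Assign each agent of $\cN(\cC)$ to a neighbor in $\cC$, and assign the members of $\cC$ to themselves. This gives disjoint stars. Let $a_c$ be the sum of $\gamma_l$ over the star with center $c$. Keep only the stars with
\begin{equation}\label{eq:ac}
a_c\ge\frac J{2|\cC|}.
\end{equation}
Their total weight $\Gamma_0$ is at least $J/2$. Each star has one token $x_c$, of weight $a_c$. Its home is a fixed member other than the center, or the center itself if there is no other member.

Let $S$ be the largest power of two with $S(2+\log_2S)\le T/4$, and let $\mu=1/S$. For large $c_0$, we have $S\gtrsim T/\log T$, $S\ge8(M+1)$, and $T\ge8D$. At the start of each period, all agents hold the same estimate $z$, and all tokens equal $z$. Unless stated otherwise, an agent is uninformed and keeps its value.

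\emph{Step 2: Sensing.} In two iterations, each star updates its token according to
\begin{equation}\label{eq:sense}
\tilde x_c\leftarrow(1-\mu)\tilde x_c+\mu\zeta_c,\qquad\zeta_c=\sum_{l\text{ in star }c}\frac{\gamma_l}{a_c}\,\xi_l.
\end{equation}
Here $\xi_l$ is the noise vector of Lemma \ref{lem:var} for the sample that agent $l$ uses. To implement (\ref{eq:sense}), put $b_c=\mu\gamma_c/a_c$ and $b_l=\mu\gamma_l/[a_c(1-b_c)]$ for $l\ne c$. Then $\sum_{l\ne c}b_l=(\mu-b_c)/(1-b_c)\le\mu$.

In the first iteration, the center is uninformed, and the members other than the center and the home use step-size one. The center gives weight $b_l$ to each of these members. It gives the remaining weight $b$ to the home $h$, which uses step-size $b_h/b\le1$. The center thereby obtains a value $x_c'$ with
\[
\tilde x_c'=\frac{1-\mu}{1-b_c}\,\tilde x_c+\sum_{l\ne c}b_l\xi_l.
\]
At the same time, all other members copy $\psi_c=z$. In the second iteration, the center adapts with step-size $b_c$ and exchanges values with the home. A star with one member performs only this last adaptation, with $x_c'=x_c$. In either case (\ref{eq:sense}) holds, and all agents other than the homes again hold $z$.

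\emph{Step 3: Schedule.} A period contains sensing steps $s=1,\dots,S$. After step $s<S$, we average at scale $r$, the largest power of two that divides $s$. To do so, take as roots the agents at positions $1,r+1,2r+1,\dots$ of each route. There are at most $2mT/r$ roots, and each home is within distance $r$ of one. Form a shortest-path forest from the roots, and keep only the paths that join homes to roots. Apply Lemma \ref{lem:avg} to these disjoint trees in parallel, with the function $q$ defined in Step 4.

After step $S$, take a shortest-path spanning tree of the graph. Perform the upward sweep of Lemma \ref{lem:avg} on the paths from the homes to its root. Then copy the resulting average $\bar x$ down to every agent. The length of the period is
\[
2S+S\log_2S+2D\le T/2.
\]
The coefficient of $\tilde z$ in the error of $\bar x$ is $(1-\mu)^S<1/2$. Every window of length $T$ contains a full period, and the $B_i$ are nonnegative with row sums at most one. Hence every agent adapts in time $T$.

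\emph{Step 4: Noise within a period.} Every value $x$ held during a period has an error of the form
\[
\tilde x=\alpha\tilde z+\sum_{l,j}\alpha_{l,j}\xi_{l,j},\qquad0\le\alpha\le1,
\]
where the sum is over the samples of that period. Define $q(x)=\sum_{l,j}\alpha_{l,j}^2\sigma_l^2$. This convex function depends only on the coefficients. The choices made in Lemma \ref{lem:avg} are therefore deterministic and are the same in every period. Note that $q(\zeta_c)=1/a_c$.

In the coordinates $\sqrt{a_c}\,\tilde x_c$, averaging at scale $r$ is an orthogonal projection of rank at most $2mT/r$. Consider the tokens just after sensing step $s$, or just after the averaging that follows it. The noise from step $s-n$ has been multiplied by a matrix $\Pi_n$, which is $(1-\mu)^n$ times a product of these projections. Different $\zeta$'s involve different samples, so
\begin{equation}\label{eq:rows}
a_c\,q(x_c)=\mu^2\sum_{n=0}^{s-1}\|\text{row $c$ of }\Pi_n\|^2\le\frac1S.
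\end{equation}
For $n\ge1$, the integers $s-n,\dots,s-1$ include a multiple of the largest power of two not exceeding $n$. This power is at least $(n+1)/2$. Since $\Pi_n$ is a contraction,
\[
\|\Pi_n\|_F^2\le\mathrm{rank}\,\Pi_n\le\frac{4mT}{n+1}.
\]
This also holds for $n=0$, because $|\cC|\le mT$. Summing the equality in (\ref{eq:rows}) over $c$, and using (\ref{eq:ac}) and $m|\cC|\le N$, we obtain
\begin{equation}
\sum_cq(x_c)\le Q\triangleq\frac{8NT(1+\log S)}{S^2J}.
\end{equation}
The final averaging has rank one, and the same calculation gives $q(\bar x)\le1/(S\Gamma_0)$.

Since $b_c\le1/2$, the value $q(x_c')$ is at most four times the value of $q$ for the updated token. During averaging, Lemma \ref{lem:avg} bounds the sum of $q$ by $2Q$. Consequently, at every iteration,
\begin{equation}\label{eq:qsum}
\frac1N\sum_kq(w_{k,i})\le\frac{4Q}N+\frac1{S\Gamma_0}.
\end{equation}

\emph{Step 5: Mean-square stability.} Let $e_z=\E\|\tilde z\|^2$, and let $\theta$ be the maximum of $\gamma_l\E\|\xi_{l,j}\|^2$ over the samples used in the period. Every value satisfies $\E\|\tilde x\|^2\le e_z+\theta q(x)$. A member $l$ of star $c$ adapts from $z$, $x_c$, or $x_c'$. By (\ref{eq:rows}), each of these has $q\le4/(Sa_c)\le4/(S\gamma_l)$. Thus (\ref{eq:xi}) gives
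\[
\theta\le M+(M+1)(\Gamma_0e_z+4\theta/S),\qquad\text{so}\qquad\theta\le2M+2(M+1)\Gamma_0e_z.
\]
The mean-square error at the start of the next period is at most
\[
(1-\mu)^{2S}e_z+\frac\theta{S\Gamma_0}\le\Big(\exp(-2)+\frac14\Big)e_z+\frac{2M}{S\Gamma_0}.
\]
Over successive periods, it follows that $\limsup e_z\le4M/(S\Gamma_0)$ and $\limsup\theta\le3M$. Together with (\ref{eq:qsum}), this yields
\[
\MSD\lesssim\frac M{SJ}+\frac{MT\log S}{S^2J}\lesssim\frac{M\log^3T}{TJ}.\qedhere
\]
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} together give the main result.

\begin{thm}[Optimal trade-off between speed and accuracy]\label{thm:main}
For every connected graph, every noise profile, and every $T$ that satisfies (\ref{eq:range}),
\begin{equation}\boxed{
\frac1{\log^3T}\cdot\frac M{T\,J(T)}\ \lesssim\ \MSD^\star(T)\ \lesssim\ \log^3T\cdot\frac M{T\,J(T)}}
\end{equation}
\end{thm}

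A fusion center corresponds to the complete graph, for which $J=\sum_l\gamma_l$. Up to logarithms, the price of using diffusion on a given graph is therefore the ratio $\sum_l\gamma_l/J(T)$.

\subsection{Time-Invariant Strategies}
The $\sqrt N$ gain does not require time variation. Fix a rooted spanning tree with $\ell$ levels; a shortest-path tree has $\ell\le D+1$. Write $y\preceq x$ if $y$ is $x$ or a descendant of $x$, and let $s_x$ be the number of such $y$. Define
\[
\beta=\max_x\frac1{s_x}\sum_{y\preceq x}\sqrt{s_y}.
\]
Since $\sum_{y\preceq x}s_y\le\ell s_x$, we have $1\le\beta\le\sqrt\ell$. The weighting of edges by subtree sizes in the next proof adapts an idea of Olesker-Taylor and Zanetti \cite{Olesker21}.

\begin{thm}[Time-invariant weights]\label{thm:lti}
Suppose that $\sigma_k\le\sigma$ for all $k$ and $T\ge400(\ell^2+M)$. Some time-invariant strategy with at most $4\sqrt{NT}/\beta$ informed agents adapts in time $T$ at every agent and has
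\begin{equation}\label{eq:lti}
\MSD\lesssim M\sigma^2\left(\frac1{NT}+\frac\beta{\sqrt{NT^3}}\right).
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: Construction.} Let $s=\min\{N-1,\lceil\sqrt{NT}/\beta\rceil\}$, and let $o$ be a deepest node with $s_o>s$. Add the subtrees of its children, one at a time, until their total size is at least $s$. Together with $o$, they form a tree $U$ of size $n$, where $s<n\le2s$. The informed agents are those of $U$. Every other agent copies its tree neighbor in the direction of $o$. The paths used for this purpose avoid $U\setminus\{o\}$.

Give each node of $U$ a self-loop of weight one. For $x\in U\setminus\{o\}$, give the edge from $x$ to its parent the weight
\[
\omega_x=\sqrt{s_x}/\beta+s_x/\ell.
\]
Let $\delta_k\ge1$ be the total weight at $k$, and let $\Delta=\diag\{\delta_k\}$. Agent $k\in U$ uses combination weights proportional to the edge weights, and step-size $\mu_k=\mu/\delta_k$, where $\mu=100/T$. Let $P$ be the restriction of $A^\top$ to $U$. Then $L=\Delta(I-P)$ is the weighted Laplacian of $U$. The definition of $\omega_x$ gives
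\begin{equation}\label{eq:vol}
\sum_{y\preceq x}\delta_y\le5s_x\quad(x\in U\setminus\{o\}),\qquad\bar\delta\triangleq\frac1n\sum_{k\in U}\delta_k\le5.
\end{equation}

\emph{Step 2: Adaptation time.} Solve $Lh=\delta-\bar\delta\one$ with $\min_kh_k=0$. Summing this equation over the subtree of $x$ and using (\ref{eq:vol}) gives $|h_x-h_{\mathrm{parent}(x)}|\le5s_x/\omega_x\le5\ell$. Hence $h\le10\ell^2\one$. The vector $g=h+(\bar\delta/\mu)\one$ satisfies $(L+\mu I)g\ge\delta$. Define $\tau_k=g_k/(1-\mu_k)$. On $U$,
\[
\tau-B\tau\ge\Delta^{-1}(L+\mu I)g\ge\one,\qquad\tau_k\le10/\mu+20\ell^2\le T/5.
\]
Thus $\sum_{t\ge0}[B^t\one]_k\le T/5$. The terms of this sum are nonincreasing, so $[B^t\one]_k\le2/5$ for $t\ge T/2$. Agents outside $U$ receive $\psi_o$ with a delay of less than $2\ell\le T/2$. Every agent therefore adapts in time $T$.

\emph{Step 3: Variance.} Put $W(k)=\sum_{t\ge0}\sum_l[B^tG]_{kl}^2$. The entries $[B^tG]_{kl}$ are at most $\mu$ and sum to at most one, so $W(k)\le\mu\le1/(2M+2)$. By induction in (\ref{eq:var}), the errors are bounded. Their upper limit $\bar e=\limsup_i\max_ke_{k,i}$ satisfies $\bar e\le\mu(M\sigma^2+(M+1)\bar e)$. Hence $(M+1)\bar e\le M\sigma^2$, and
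\begin{equation}\label{eq:W}
\MSD\le\frac{2M\sigma^2}N\sum_kW(k).
\end{equation}

Let $F=\diag\{\sqrt{1-\mu_k}\}$ and $Z=FPF$. On $U$, we have $B^tP=F^{-1}Z^{t+1}F^{-1}$, so $[B^tG]_{kl}\le2\mu[Z^{t+1}]_{kl}/\delta_l$. The matrix $Z$ is nonnegative, has spectral radius less than one, and $\Delta Z$ is symmetric. Using $\delta_l\ge1$,
\[
\mu_k^2+W(k)\le4\mu^2\sum_{t\ge0}\sum_l\frac{[Z^t]_{kl}^2}{\delta_l}=4\mu^2\sum_{t\ge0}\frac{[Z^{2t}]_{kk}}{\delta_k}\le4\mu^2\big[(\Delta-\Delta Z)^{-1}\big]_{kk}.
\]
The matrix $\Delta-\Delta Z-F(L+\mu I)F$ is diagonal and nonnegative. Therefore,
\[
\mu_k^2+W(k)\le8\mu^2R_k,\qquad R_k\triangleq[(L+\mu I)^{-1}]_{kk}.
\]
Outside $U$, we have $W(k)\le\mu_o^2+W(o)\le8\mu^2R_o$.

The number $R_k$ is the effective resistance from $k$ to a ground that is joined to every node of $U$ by conductance $\mu$. Effective resistance is at most the energy of any unit flow, and it satisfies the triangle inequality \cite[Ch.~2]{Lyons16}. The flow from $o$ that reaches the ground in equal parts through all nodes gives
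\[
R_o\le\frac1{n\mu}+\sum_{x\in U\setminus\{o\}}\frac{s_x^2}{n^2\omega_x}\le\frac1{n\mu}+\frac{\ell^2}n\le\frac2{n\mu}.
\]
Adding the resistances of the tree paths to $o$ gives
\[
\sum_{k\in U}(R_k-R_o)\le\sum_{x\in U\setminus\{o\}}s_x/\omega_x\le\beta^2n.
\]
Consequently, $N^{-1}\sum_kW(k)\le16\mu/n+8\mu^2\beta^2n/N$. Since $\min\{N,\sqrt{NT}/\beta\}\le n\le4\sqrt{NT}/\beta$, the bound (\ref{eq:lti}) follows from (\ref{eq:W}).
\end{proof}

Suppose that the degrees are bounded, the noise levels are equal, and $400(\ell^2+M)\le T\le N$. For a shortest-path tree, (\ref{eq:lti}) matches (\ref{eq:sqrt}) up to a factor $O(\sqrt D)$. If the spanning tree can be chosen to be a complete binary tree, then $\beta\le2\sum_{j\ge1}2^{-j/2}<5$. For such graphs, the square-root law is sharp up to a constant, and fixed weights attain it.

\section{Effect of Topology and Node Distribution}

\subsection{Evaluating the Accessible Information}
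Let $\Gamma_K=\max_{|\cC|\le K}\Gamma(\cC)$ and $K^\star=\min\{N,\lfloor\sqrt{NT}\rfloor\}$. Let $n_{\min}$ and $n_{\max}$ be the smallest and largest neighborhood sizes.

\begin{lem}[Bounds on accessible information]\label{lem:J}
For every noise profile,
\begin{equation}\label{eq:J1}
\Gamma_{K^\star}/\sqrt D\ \lesssim\ J(T)\ \le\ \Gamma_{K^\star}.
\end{equation}
If $\sigma_k=\sigma$ for all $k$, then
\begin{equation}\label{eq:J2}
\min\{N,n_{\min}\sqrt{NT}\}\ \lesssim\ \sigma^2J(T)\ \le\ \min\{N,n_{\max}\sqrt{NT}\}.
\end{equation}
\end{lem}
\begin{proof}
An admissible set satisfies $|\cC|^2\le mT|\cC|\le NT$. This gives both upper bounds.

A route can visit any $\lceil T/D\rceil$ prescribed agents. Hence every set of size $K$ is admissible if $K(1+KD/T)\le N$. In particular, $J\ge\Gamma_K$ for $K=\max\{1,\lfloor\frac12\min\{N,\sqrt{NT/D}\}\rfloor\}$. Since $\Gamma_{K^\star}\le\lceil K^\star/K\rceil\Gamma_K$, we obtain (\ref{eq:J1}).

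For (\ref{eq:J2}), let $K=\max\{1,\lfloor K^\star/5\rfloor\}$. A connected subgraph with at most $5K$ edges is covered by at most $1+11K/T$ routes, obtained by traversing each edge twice. Any set of at most $K$ of its agents is therefore admissible. Start from one agent. Repeatedly choose an agent at distance exactly three from the set already chosen, and add a connecting path of length three. If $K$ agents can be chosen, their neighborhoods are disjoint, so $\sigma^2J\ge Kn_{\min}$. Otherwise, every agent is within distance two of a chosen one. Then any $K$ agents lie in a connected subgraph with at most $5K$ edges. Drawing $K$ agents independently and uniformly shows that
\[
\sigma^2J\ge\sigma^2\Gamma_K\ge N\big[1-(1-n_{\min}/N)^K\big]\gtrsim\min\{N,Kn_{\min}\}.\qedhere
\]
\end{proof}

For networks of logarithmic diameter, (\ref{eq:J1}) gives a simple reading of Theorem \ref{thm:main}. Up to logarithms, \emph{the best diffusion strategy performs like a fusion center that reads only the best $\sqrt{NT}$ neighborhoods.} In the rest of this section, we take $\sigma_k=\sigma$ and assume (\ref{eq:range}).

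\subsection{Nearly Regular and Erdos-Renyi Networks}
If all neighborhood sizes are within a constant factor of $\eta$, then Theorem \ref{thm:main} and (\ref{eq:J2}) give, up to factors of $\log^3T$,
\begin{equation}\label{eq:ER}\boxed{
\MSD^\star(T)\approx M\sigma^2\left(\frac1{NT}+\frac1{\eta\sqrt{NT^3}}\right)}
\end{equation}
Neither the spectral gap nor any other eigenvalue appears. Up to logarithms, centralized performance is attainable exactly when $T\gtrsim N/\eta^2$. By (\ref{eq:all}), a common step-size requires $T\gtrsim N/\eta$. For $T\le N/\eta^2$, every nearly optimal strategy obeys (\ref{eq:f}) with $\lambda$ polylogarithmic in $T$.

Now consider the Erdos-Renyi model with edge probability $p$, where $Np$ exceeds a large constant multiple of $\log N$. With probability tending to one, all $n_k$ are within a factor of two of $Np$, and $D=O(\log N)$ \cite{Bollobas01}. Hence (\ref{eq:ER}) holds with $\eta=Np$.

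\subsection{Scale-Free Networks}
We use the formulation of preferential attachment in \cite{Bollobas04}, with a fixed number $b\ge2$ of edges per agent. Constants in this subsection may depend on $b$. Vertex $t+1$ arrives with one edge. This edge joins an earlier vertex of degree $d$ with probability $d/(2t+1)$, and is otherwise a loop. After $bN$ steps, consecutive groups of $b$ vertices are merged into agents. With probability tending to one, the resulting graph is connected and has $D=O(\log N)$ \cite{Bollobas04}.

Let $T=T(N)\le N$, and let $Y_t$ be the total degree at time $t$ of a fixed set of existing vertices. It increases by one with probability $Y_t/(2t+1)$. Hence
\[
\E Y_{t+1}=\Big(1+\frac1{2t+1}\Big)\E Y_t,\qquad\E[Y_{t+1}(Y_{t+1}+1)]=\Big(1+\frac2{2t+1}\Big)\E[Y_t(Y_t+1)].
\]
For the first $s=bK^\star$ vertices, $Y_s=2s$. The recursions give $\E Y_{bN}\asymp\sqrt{NK^\star}$ and $\mathrm{Var}\,Y_{bN}\le(\E Y_{bN})^2/(2s)$. Let $\cC$ consist of the first $K^\star$ agents. Every edge that meets $\cC$ was created by an agent of $\cN(\cC)$, so $Y_{bN}\le2b|\cN(\cC)|$. Chebyshev's inequality gives $\sigma^2\Gamma_{K^\star}\gtrsim\sqrt{NK^\star}$ with probability tending to one.

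Applied to single vertices, the second recursion gives $\E n_k^2\lesssim N/k$. By Markov's inequality, $\sum_kn_k^2\le N\log^2N$ with probability tending to one. Cauchy-Schwarz then gives $\sigma^2\Gamma_{K^\star}\le\sqrt{NK^\star}\log N$. We conclude from (\ref{eq:J1}) and Theorem \ref{thm:main} that, with probability tending to one and up to powers of $\log N$,
\begin{equation}\boxed{
\MSD^\star(T)\approx\frac{M\sigma^2}{N^{3/4}\,T^{5/4}}}
\end{equation}

Under uniform weights with all agents informed, \cite{Tu13} found Erdos-Renyi networks to be more accurate than scale-free networks. For sparse networks, optimization reverses this order, by a factor of about $(N/T)^{1/4}$. Table \ref{tab} summarizes the comparison.

\begin{table}[h]
\centering
\caption{MSD in units of $M\sigma^2$, up to logarithmic factors, for $T\le N$ satisfying (\ref{eq:range})}\label{tab}
\begin{tabular}{|c|c|c|}
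\hline
Network & Lower bound with a common step-size & Optimum over all strategies\\
\hline\hline
Bounded degree & $T^{-2}$ & $N^{-1/2}T^{-3/2}$\\
\hline
Erdos-Renyi, degree $\eta$ & $\eta^{-1}T^{-2}+(NT)^{-1}$ & $\eta^{-1}N^{-1/2}T^{-3/2}+(NT)^{-1}$\\
\hline
Scale-free & $T^{-2}$ & $N^{-3/4}T^{-5/4}$\\
\hline
Complete graph & $(NT)^{-1}$ & $(NT)^{-1}$\\
\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}
We determined, up to logarithmic factors, the best accuracy that diffusion can reach at a prescribed speed on an arbitrary network. One covering quantity captures the joint effect of the topology, the noise profile, and the placement of the informed agents. On large bounded-degree networks, the optimal proportion of active agents vanishes, and the gain from cooperation grows only like $\sqrt N$.

These limits concern recursion (\ref{eq:atc}) with nonnegative weights that do not depend on the data. They do not apply to algorithms that keep additional state, such as \cite{Vogels21}. Our strategies are designed with knowledge of the graph and the noise levels, and we analyzed them for white Gaussian regressors. We have not determined the exact logarithmic factors, the optimum for $T$ below the diameter, or the optimum among time-invariant strategies on a general graph.

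\begin{thebibliography}{99}
\bibitem{Lopes08} C. G. Lopes and A. H. Sayed, ``Diffusion least-mean squares over adaptive networks: Formulation and performance analysis,'' \emph{IEEE Trans. Signal Process.}, vol. 56, no. 7, 2008.
\bibitem{Cattivelli10} F. S. Cattivelli and A. H. Sayed, ``Diffusion LMS strategies for distributed estimation,'' \emph{IEEE Trans. Signal Process.}, vol. 58, no. 3, 2010.
\bibitem{Tu13} S.-Y. Tu and A. H. Sayed, ``On the influence of informed agents on learning and adaptation over networks,'' arXiv:1203.1524, 2012.
\bibitem{Zhao12} X. Zhao and A. H. Sayed, ``Performance limits for distributed estimation over LMS adaptive networks,'' arXiv:1206.3728, 2012.
\bibitem{Chen15} J. Chen and A. H. Sayed, ``On the learning behavior of adaptive networks, Part II: Performance analysis,'' arXiv:1312.7580, 2013.
\bibitem{Sayed13} A. H. Sayed, S.-Y. Tu, and J. Chen, ``Online learning and adaptation over networks: More information is not necessarily better,'' in \emph{Proc. Information Theory and Applications Workshop}, 2013.
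\bibitem{Vlaski23} S. Vlaski, S. Kar, A. H. Sayed, and J. M. F. Moura, ``Networked signal and information processing,'' arXiv:2210.13767, 2022.
\bibitem{Sayed14} A. H. Sayed, ``Diffusion adaptation over networks,'' arXiv:1205.4220, 2012.
\bibitem{Vogels22} T. Vogels, H. Hendrikx, and M. Jaggi, ``Beyond spectral gap: The role of the topology in decentralized learning,'' arXiv:2206.03093, 2022.
\bibitem{Takezawa26} Y. Takezawa, A. Koloskova, and S. U. Stich, ``Improved convergence analysis of topology dependence in decentralized SGD,'' arXiv:2606.09154, 2026.
\bibitem{Tiglea24} D. G. Tiglea, R. Candido, and M. T. M. Silva, ``On the impact of random node sampling on adaptive diffusion networks,'' arXiv:2403.17323, 2024.
\bibitem{Takezawa25} Y. Takezawa and S. U. Stich, ``Scalable decentralized learning with teleportation,'' arXiv:2501.15259, 2025.
\bibitem{Carpentiero26} M. Carpentiero, F. Scala, V. Matta, and A. H. Sayed, ``A fundamental limit in decentralized decision-making,'' arXiv:2609.07479, 2026.
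\bibitem{Wang22} J. Wang, S. Wang, R.-R. Chen, and M. Ji, ``Demystifying why local aggregation helps: Convergence analysis of hierarchical SGD,'' in \emph{Proc. AAAI}, 2022.
\bibitem{Olesker21} S. Olesker-Taylor and L. Zanetti, ``Geometric bounds on the fastest mixing Markov chain,'' arXiv:2111.05816, 2021.
\bibitem{Lyons16} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}. Cambridge Univ. Press, 2016.
\bibitem{Bollobas01} B. Bollob\'as, \emph{Random Graphs}, 2nd ed. Cambridge Univ. Press, 2001.
\bibitem{Bollobas04} B. Bollob\'as and O. Riordan, ``The diameter of a scale-free random graph,'' \emph{Combinatorica}, vol. 24, no. 1, 2004.
\bibitem{Vogels21} T. Vogels, L. He, A. Koloskova, T. Lin, S. P. Karimireddy, S. U. Stich, and M. Jaggi, ``RelaySum for decentralized deep learning on heterogeneous data,'' arXiv:2110.04175, 2021.
\end{thebibliography}

\end{document}
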